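\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Flag}{\mathcal F\!\ell}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Proj}{Proj}

\title{Toric degenerations of the flag variety $\Flag_4$ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with no computer calculation, of the theorem of Bossinger, Lamboglia, Mincheva and Mohammadi on the tropicalization of $\Flag_4$ and its toric degenerations. The $78$ maximal cones come from two points on a tree, the prime initial ideals are toric ideals of graphs, and the special fibers are distinguished by their tangent spaces.
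\end{abstract}

\section{Introduction}

Let $\Flag_4\subset\PP^3\times\PP^5\times\PP^3$ be the variety of complete flags in $\CC^4$ in its Pl\"ucker embedding, and let $I$ be its ideal. Every cone $C$ of the tropical variety $\trop(\Flag_4)$ has an initial ideal $\init_C(I)$, which defines the special fiber of a flat degeneration of $\Flag_4$. A maximal cone is called \emph{prime} if this ideal is prime. Bossinger, Lamboglia, Mincheva and Mohammadi \cite{BLMM} classified the toric degenerations coming from prime cones. For the other cones they introduced a method of re-embedding, their Procedure~1. The first main theorem of their paper is the following.

\begin{theorem}[{\cite[Theorem 1]{BLMM}}]\label{main}
The fan $\trop(\Flag_4)\subset\RR^{14}/\RR^3$ has dimension $6$ and has $78$ maximal cones. Up to isomorphism, its prime cones yield exactly four toric degenerations. Procedure~1, applied to the non-prime cones, yields two more, which are isomorphic neither to each other nor to any of the first four.
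\end{theorem}

We prove this theorem in the more detailed form of Theorem~\ref{fan} and Proposition~\ref{new}. The separate theorems of \cite{BLMM} on $\Flag_5$ and on the comparison with string and FFLV polytopes are not treated here.

The original proof computes the fan with \emph{Gfan}, tests the $78$ initial ideals in \emph{Macaulay2}, and compares six-dimensional polytopes in \emph{polymake}. Our proof starts from the ten Pl\"ucker quadrics. On a prime cone, their initial forms are the $2\times2$ minors of a partially filled matrix, or the relations of a wheel graph. One exchange argument shows that they generate a prime ideal, and for reasons of dimension this is the whole initial ideal. The special fibers are then separated by the dimensions of their tangent spaces. No Gr\"obner basis and no polytope has to be computed.

Parts of the picture have been explained before. Describing tropical flags by marked trees goes back to the tropical Grassmannian of Speyer and Sturmfels \cite{SS}; see \cite{BEZ} for flag varieties and \cite{JKSV} for type $G_2$. Brandt, Eur and Zhang \cite{BEZ} proved that the Pl\"ucker relations cut out $\trop(\Flag_n)$ as a set for $n\le5$. Jell, Markwig, Rinc\'on and Schr\"oter \cite{JMRS} recovered the number $78$ by fibering over a Petersen graph, and our Lemma~\ref{cones} is a variant of their count. Corey and Olarte \cite{CO} showed, with computer assistance, that the initial degenerations of $\Flag_4$ are smooth and irreducible inside the torus; this does not decide which cones are prime. The cluster structure of $\Flag_4$ is used in \cite{Bos} to study the positive part of the fan, and in \cite{CFHL} to classify the related Newton--Okounkov polytopes, again with a computer. We know of no earlier proof by hand of the statements on primeness and non-isomorphism.

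In \S\ref{prelim} we fix notation and prove the exchange lemma. In \S\ref{trop} we determine the fan and the degenerations from prime cones. The non-prime cones are re-embedded in \S\ref{nonprime}.

\section{Preliminary notions}\label{prelim}

We write $x_i=p_i$ and $y_i=(-1)^ip_{\{1,2,3,4\}\setminus\{i\}}$ for the Pl\"ucker coordinates of the first and last factors. The ring $S=\CC[x_i,p_{ij},y_i]$ is $\ZZ^3$-graded by the degrees in $x$, $p$ and $y$. The \emph{dimension} of an ideal will mean the Krull dimension of its quotient ring. The ideal $I$ is prime of dimension $9$, and it is generated by the following quadrics \cite[Chapter 14]{MiS}:
\begin{align*}
G&=p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}, & Q&=x_1y_1+x_2y_2+x_3y_3+x_4y_4,\\
A_1&=x_2p_{34}-x_3p_{24}+x_4p_{23}, & B_1&=y_2p_{12}+y_3p_{13}+y_4p_{14},\\
A_2&=x_1p_{34}-x_3p_{14}+x_4p_{13}, & B_2&=-y_1p_{12}+y_3p_{23}+y_4p_{24},\\
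A_3&=x_1p_{24}-x_2p_{14}+x_4p_{12}, & B_3&=y_1p_{13}+y_2p_{23}-y_4p_{34},\\
A_4&=x_1p_{23}-x_2p_{13}+x_3p_{12}, & B_4&=y_1p_{14}+y_2p_{24}+y_3p_{34}.
\end{align*}
It is preserved by $S_4\times\ZZ_2$. Up to signs, $S_4$ permutes the indices, and $\ZZ_2$ replaces the index set of each Pl\"ucker coordinate by its complement. For a $\ZZ^3$-homogeneous ideal $J$ we put
\[
X(J)=\Proj\bigoplus_{k\ge0}(S/J)_{(k,k,k)}.
\]
This is the subscheme of $\PP^3\times\PP^5\times\PP^3$ defined by $J$.

The initial form $\init_w(f)$ is the sum of the terms of $f$ of smallest $w$-weight. We use three standard facts, valid for any homogeneous prime ideal in a positively graded polynomial ring \cite[Chapters 2 and 3]{MS}.
\begin{enumerate}
\item[(F1)] The ideal $\init_w(I)$ has the same Hilbert function as $I$, and it defines the special fiber of a flat degeneration. In particular, \emph{a prime ideal of dimension $9$ contained in $\init_w(I)$ is equal to $\init_w(I)$}.
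\item[(F2)] All minimal primes of $\init_w(I)$ have the same dimension as $I$ (see also \cite{KS}).
\item[(F3)] The vectors $w$ for which $\init_w(I)$ contains no monomial form a subfan of the Gr\"obner fan, of dimension at most that of $I$. Two vectors lie in the relative interior of the same cone exactly when their initial ideals agree.
\end{enumerate}
The fan $\trop(\Flag_4)$ is the quotient of the fan in (F3) by the space $\RR^3$ spanned by the three gradings. We work in $\RR^{14}$ and pass to the quotient at the end.

Let $\Gamma$ be a connected graph, with loops allowed and without multiple edges. Its \emph{toric ideal} is the kernel of the map $\varphi$ sending the variable $m_{uv}$ of an edge $uv$ to the monomial $t_ut_v$. This ideal is prime and contains no monomial. Its dimension is the number of vertices, minus one if $\Gamma$ is bipartite. Call a vertex $u$ \emph{central} if every walk of length three from $u$ ends at a neighbor of $u$. The next lemma is an easy case of the known description of these ideals by closed walks \cite{Vil,OH99}.

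\begin{lemma}\label{graph}
Suppose that the edges containing no central vertex have algebraically independent images under $\varphi$. Then $\ker\varphi$ is generated by the binomials $m_{uv}m_{v'u'}-m_{vv'}m_{u'u}$ of the closed walks $u,v,v',u',u$ of length four.
\end{lemma}

\begin{proof}
The kernel is spanned by differences of monomials $\mu,\mu'$ with the same image. We use induction on their degree. If the image involves no central vertex, then $\mu=\mu'$. Otherwise $\mu$ has a factor $m_{uv}$ with $u$ central, and so $\mu'$ has a factor $m_{vv'}$. If $v'=u$, cancel this factor. If not, the equality $t_u\varphi(\mu/m_{uv})=t_{v'}\varphi(\mu'/m_{vv'})$ shows that $\mu/m_{uv}$ has a factor $m_{v'u'}$. As $u$ is central, $u'u$ is an edge. Replace $m_{uv}m_{v'u'}$ by $m_{vv'}m_{u'u}$ in $\mu$, and cancel $m_{vv'}$.
\end{proof}

\section{The tropical variety and its prime cones}\label{trop}

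The goal of this section is the following statement.

\begin{theorem}\label{fan}
The fan $\trop(\Flag_4)$ has dimension $6$, and its lineality space has dimension $3$. Its $78$ maximal cones form five orbits under $S_4\times\ZZ_2$, of sizes $12,12,24,24,6$. The $72$ cones in the first four orbits are prime, and the remaining six are not. The four prime orbits give four pairwise non-isomorphic toric varieties.
\end{theorem}

Let $L\subset\RR^{14}$ be the $6$-dimensional space of weight vectors of the form
\[
w(x_i)=c_1+\theta_i,\qquad w(p_{ij})=c_2+\theta_i+\theta_j,\qquad w(y_i)=c_3-\theta_i .
\]
The ten quadrics are homogeneous for these weights, so adding a vector of $L$ changes no initial ideal. Let $P$ be the set of $w$ for which none of the nine trinomials $G,A_k,B_k$ has a monomial as its initial form.

\begin{lemma}\label{cones}
The set $P$ is a union of $78$ cones of dimension $9$ with lineality space $L$, in five orbits of sizes $12,12,24,24,6$. On the relative interior of each cone, the initial forms of the ten quadrics are fixed binomials, and these binomials determine the cone.
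\end{lemma}

\begin{proof}
Let $w\in P$. Two terms of $G$ have minimal weight. The third term singles out a splitting of $\{1,2,3,4\}$ into two pairs, say $12|34$. Modulo $L$ we may then assume
\[
w(p_{13})=w(p_{14})=w(p_{23})=w(p_{24})=0,\qquad w(p_{12})=w(p_{34})=\ell\ge0 .
\]
The remaining data are $\xi=(w(x_i))_i$ and $\eta=(w(y_i))_i$, each up to a multiple of $(1,1,1,1)$. The terms of $A_1,\dots,A_4$ have weights
\begin{equation}\label{triples}
(\xi_2+\ell,\xi_3,\xi_4),\quad(\xi_1+\ell,\xi_3,\xi_4),\quad(\xi_1,\xi_2,\xi_4+\ell),\quad(\xi_1,\xi_2,\xi_3+\ell),
\end{equation}
and each triple must attain its minimum twice. If $\xi_1>\xi_2$, this says $\xi_3=\xi_4=\xi_2-\ell$. The cases $\xi_2>\xi_1$ and $\xi_3\ne\xi_4$ are symmetric. If $\xi_1=\xi_2$ and $\xi_3=\xi_4$, it says $|\xi_1-\xi_3|\le\ell$. So the solutions form a tree with five edges:
\begin{align*}
\text{the inner edge $e$:}&\quad (r,r,0,0), && |r|\le\ell,\\
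\text{the legs $i=1,2$:}&\quad (\ell,\ell,0,0)+s\,\mathbf e_i, && s\ge0,\\
\text{the legs $i=3,4$:}&\quad (-\ell,-\ell,0,0)+s\,\mathbf e_i, && s\ge0.
\end{align*}
The terms of $B_1,\dots,B_4$ have the weights \eqref{triples} with $\eta$ in place of $\xi$. Hence $\eta$ is a second point on the same tree; we denote its parameter by $r'$ or $s'$. A splitting and an ordered pair of edges thus define a cone, which is pointed of dimension $3$ modulo $L$. We cut the cone of the pair $(e,e)$ in two along $r+r'=0$. This gives $3\cdot(25+1)=78$ cones.

The group $S_4$ permutes the splittings transitively. The stabilizer of $12|34$ acts on the tree through all its eight automorphisms, and $\ZZ_2$ exchanges $\xi$ and $\eta$. So there are five orbits, represented by the pairs of edges $11$, $12$, $1e$, $13$, and $ee$ with $r+r'>0$. We call these the \emph{types}. For a fixed splitting they account for $4,4,8,8,2$ cones.

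In the relative interior of a cone, the initial forms of the trinomials are read off from \eqref{triples}:
\begin{itemize}
\item $G$ loses the term $p_{12}p_{34}$.
\item If $\xi$ is on $e$, each $A_k$ loses its term containing $p_{12}$ or $p_{34}$.
\item If $\xi$ is on leg $i$, then $A_i$ loses its term containing $p_{12}$ or $p_{34}$, and the other $A_k$ lose their term containing $x_i$.
\item The same two rules hold for $\eta$, $B_k$ and $y_i$.
\end{itemize}
The terms of $Q$ have as weights the coordinates of $\xi+\eta$. In type $13$ this vector is $(s,0,s',0)$, so $\init_w(Q)=x_2y_2+x_4y_4$. For the other four representatives its first two coordinates are positive and its last two vanish, so $\init_w(Q)=x_3y_3+x_4y_4$. Finally, the initial form of $G$ determines the splitting, those of the $A_k$ and $B_k$ determine the two edges, and that of $Q$ determines the sign of $r+r'$ for the pair $(e,e)$.
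\end{proof}

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|}\hline
\text{type }11&\text{type }12&\text{type }1e&\text{type }ee\\ \hline
\begin{matrix}p_{13}&p_{14}&p_{12}&\cdot\\ p_{23}&p_{24}&\cdot&p_{34}\\ x_3&x_4&x_2&\cdot\\ y_4&-y_3&\cdot&y_2\end{matrix}&
\begin{matrix}p_{13}&p_{14}&p_{12}&p_{34}\\ p_{23}&p_{24}&\cdot&\cdot\\ x_3&x_4&x_2&\cdot\\ y_4&-y_3&\cdot&y_1\end{matrix}&
\begin{matrix}p_{13}&p_{14}&p_{12}&y_2\\ p_{23}&p_{24}&\cdot&-y_1\\ x_3&x_4&x_2&\cdot\\ y_4&-y_3&\cdot&\cdot\end{matrix}&
\begin{matrix}p_{13}&p_{14}&x_1&y_2\\ p_{23}&p_{24}&x_2&-y_1\\ x_3&x_4&\cdot&\cdot\\ y_4&-y_3&\cdot&\cdot\end{matrix}\\ \hline
x_1,\ y_1&x_1,\ y_2&x_1,\ p_{34}&p_{12},\ p_{34}\\ \hline
\end{array}
\]
\caption{Four partially filled matrices. The last line lists the variables that do not occur. By a \emph{minor} we mean a $2\times2$ minor all of whose entries are present.}\label{matrices}
\end{table}

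\begin{proposition}\label{ideals}
Let $w$ be in the relative interior of one of the $78$ cones, and let $J$ be generated by the initial forms of the ten quadrics. Then $\init_w(I)=J$, and $J$ contains no monomial. It is toric in types $11$, $12$, $1e$ and $13$, and it is not prime in type $ee$.
\end{proposition}

\begin{proof}
Consider the matrices of Table~\ref{matrices}. Their first two columns are called \emph{long}, the other two \emph{short}. Up to sign, the six minors of the long columns are the initial forms of $G,A_1,A_2,B_1,B_2,Q$. Pairing a long column with the third column gives those of $A_3,A_4$, and pairing it with the fourth gives those of $B_3,B_4$. There is no further minor, except in type $ee$, where the short columns have the minor $-g$ with
\[
g=x_1y_1+x_2y_2 .
\]

View each matrix as a bipartite graph, with the rows and columns as vertices and the entries as edges. The long columns are central. In the first three matrices the remaining edges form a forest, so their images are independent. In the fourth, rows $1$ and $2$ are central too, and no edge remains. By Lemma~\ref{graph} the minors generate the toric ideal of the graph. Counting the two missing variables, this ideal has dimension $7+2=9$ in $S$. By (F1), types $11$, $12$ and $1e$ are settled.

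\smallskip
\emph{Type $13$.} Take the wheel with five spokes, and attach a loop to its hub. Label the loop by $p_{14}$, and label the spokes $a_i$ and the rim edges $b_i$ by
\[
(a_1,\dots,a_5)=(p_{13},\,p_{24},\,-y_2,\,p_{12},\,x_4),\qquad (b_1,\dots,b_5)=(p_{23},\,y_1,\,y_4,\,x_2,\,x_3).
\]
Here $b_i$ joins the ends of $a_i$ and $a_{i+1}$, with indices modulo $5$. The hub is central, and the edges of an odd cycle have independent images. By Lemma~\ref{graph} the toric ideal is generated by
\[
p_{14}b_i-a_ia_{i+1}\quad\text{and}\quad a_ib_{i+1}-a_{i+2}b_i\qquad(i=1,\dots,5).
\]
Up to sign, these are the initial forms of $G,B_4,B_1,A_3,A_2$ and of $B_3,B_2,Q,A_4,A_1$, in this order. The variables $x_1,p_{34},y_3$ do not occur, so the dimension is $6+3=9$, and (F1) applies again.

\smallskip
\emph{Type $ee$.} Let $m_{ij}$ be the entries of the fourth matrix. We have seen that $T=J+\langle g\rangle$ is toric of dimension $9$. The ideal
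\[
N=\langle p_{13},p_{14},p_{23},p_{24},\ x_3y_3+x_4y_4\rangle
\]
is also prime of dimension $9$. It contains $J$ but not $g$. Write $[jk]$ for the minor in rows $1,2$ and columns $j,k$, so that $[34]=-g$. Expanding a $3\times3$ determinant with a repeated row gives
\begin{equation}\label{laplace}
g\,m_{ij}=m_{i4}[j3]-m_{i3}[j4]\qquad(i,j\in\{1,2\}).
\end{equation}
Hence $gN\subset J$. If $h+fg\in N$ with $h\in J$, then $f\in N$, and so $fg\in J$. This proves $J=T\cap N$, which is not prime and contains no monomial.

By (F2), each minimal prime of $\init_w(I)\supset J$ is $T$ or $N$. If only one of the two occurred, then $\init_w(I)$ would contain a power of $g$ or a power of $p_{13}$. But the elements of $I$ involving only $x$ and $y$ are multiples of $Q$, and those involving only $p$ are multiples of $G$. The corresponding elements of $\init_w(I)$ are therefore multiples of $x_3y_3+x_4y_4$ and of $p_{13}p_{24}-p_{14}p_{23}$, and no such power is among them. So both primes occur, and $\init_w(I)\subset T\cap N=J$.
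\end{proof}

\begin{proof}[Proof of Theorem~\ref{fan}]
The fan of (F3) is closed and contained in $P$. By Proposition~\ref{ideals} it contains the relative interiors of the $78$ cones, so its support is $P$. The initial ideal is constant on each relative interior. No monomial occurs in two of the ten quadrics, so this ideal determines the ten binomials, and hence the cone. The $78$ cones are therefore exactly the maximal cones of the fan.

It remains to compare the varieties $X_{11},X_{12},X_{1e},X_{13}$ of the four prime types. Let $\rho(q)$ be the rank of the Jacobian matrix of the ten binomials at a point $q$. The tangent space at $q$ has dimension $11-\rho(q)$, so isomorphisms preserve $\rho$. On $X_{13}$ we have $\rho=0$ at the point where only $x_1,p_{34},y_3$ are nonzero. We now examine the other three types.

Suppose that an entry $m$ of a long column is nonzero at $q$. The minors containing $m$ have independent differentials at $q$, since in each of them the entry opposite to $m$ occurs in none of the others. Their number is $3$ plus the number of short columns with an entry in the row of $m$. So $\rho(q)\ge3$, and $\rho(q)\ge4$ in type $11$. If $m$ is the only nonzero entry of the matrix, $\rho(q)$ equals this number. Thus $\rho=3$ at the point of $X_{12}$ where only $x_1,p_{23},y_2$ are nonzero, and at the point of $X_{1e}$ where only $x_1,p_{34},y_3$ are nonzero.

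The points at which both long columns vanish form a $\PP^1\times\PP^1\times\PP^1$ with coordinates $(x_1:x_2)$, $(p_{12}:p_{34})$, $(y_1:y_2)$. There the nonzero part of the Jacobian consists of two diagonal blocks, one for each long column. In types $11$, $12$, $1e$ respectively, both blocks are, up to signs of rows,
\[
\begin{pmatrix}x_2&0&-p_{12}&0\\0&y_2&0&-p_{34}\end{pmatrix},\qquad
\begin{pmatrix}x_2&0&-p_{12}&0\\y_1&0&0&-p_{34}\end{pmatrix},\qquad
\begin{pmatrix}x_2&0&-p_{12}&0\\y_1&y_2&0&0\end{pmatrix}.
\]
These matrices never vanish, so $\rho$ is $2$ or $4$. On $X_{12}$ the locus $\rho=2$ is the union of the disjoint lines $\{p_{12}=x_2=0\}$ and $\{p_{34}=y_1=0\}$. On $X_{1e}$ it is the union of the lines $\{p_{12}=x_2=0\}$ and $\{p_{12}=y_2=0\}$, which meet.

So $X_{13}$ is the only one of the four varieties with a point where $\rho=0$. Of the other three, $X_{11}$ is the only one with no point where $\rho=3$. The locus $\rho=2$ is disconnected in $X_{12}$ and connected in $X_{1e}$.
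\end{proof}

\section{Degenerations from the non-prime cones}\label{nonprime}

Procedure~1 of \cite[\S6]{BLMM} starts from the toric component of a non-prime initial ideal $\init_C(I)$. It adjoins one new variable for each minimal binomial generator of this component that is missing from $\init_C(I)$. It then looks for prime cones of the new tropical variety whose projection meets the relative interior of $C$.

By symmetry we may take for $C$ our representative of type $ee$. The toric component is $T$, and the only missing generator is $g$. So the procedure passes to
\[
I'=I+\langle z-g\rangle\subset S'=S[z],\qquad \deg z=(1,0,1).
\]
We define $X(J)$ for $J\subset S'$ by the same formula as before. Since $S'/I'\cong S/I$, we have $X(I')=\Flag_4$.

\begin{proposition}\label{new}
There are three prime cones of the tropical variety of $I'$ whose projections meet the relative interior of $C$. Their toric varieties form exactly two isomorphism classes, and none of them is isomorphic to $X_{11}$, $X_{12}$, $X_{1e}$ or $X_{13}$.
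\end{proposition}

\begin{proof}
\emph{The three cones.} We keep the notation $m_{ij}$ for the fourth matrix of Table~\ref{matrices}. The relations $A_3,A_4,B_3,B_4$ say that $[j3]\equiv p_{12}m_{3j}$ and $[j4]\equiv-p_{34}m_{4j}$ modulo $I$. By \eqref{laplace}, the ideal $I'$ contains the four trinomials
\[
z\,m_{ij}-p_{34}\,m_{i3}m_{4j}-p_{12}\,m_{i4}m_{3j}\qquad(i,j\in\{1,2\}).
\]
Take $w$ in the relative interior of $C$, and give $z$ the weight $\zeta$. The three terms have weights $\zeta$, $\ell+r$ and $\ell+r'$. Requiring exactly two of these to be minimal defines three relatively open cones of dimension $9$. On each of them $\zeta\ge\ell+\min(r,r')>\max(0,r+r')$, because $|r|,|r'|<\ell$. Hence the elements $g-z$ and $z+x_3y_3+x_4y_4$ of $I'$ have initial forms $g$ and $x_3y_3+x_4y_4$. The initial ideals of $I'$ on the three cones therefore contain, respectively,
\begin{align*}
J_1&=T+\langle z\,m_{ij}-p_{34}\,m_{i3}m_{4j}\rangle,\\
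J_2&=T+\langle z\,m_{ij}-p_{12}\,m_{i4}m_{3j}\rangle,\\
J_3&=T+\langle p_{34}\,m_{i3}m_{4j}+p_{12}\,m_{i4}m_{3j}\rangle,
\end{align*}
where $i,j\in\{1,2\}$. We show that each $J_k$ is toric of dimension $9$. By (F1) and (F3), it is then the initial ideal of a prime maximal cone.

Let $R$ be the $7$-dimensional ring generated by the twelve entries modulo the minors, parametrized by $m_{ij}=u_iv_j$. Sort the entries into five groups: the upper left block, row $3$, row $4$, column $3$ and column $4$. For a monomial $u^\alpha v^\beta$ of $R$, the numbers of factors from these groups are
\[
\delta=\alpha_1+\alpha_2-\beta_3-\beta_4,\quad\alpha_3,\quad\alpha_4,\quad\beta_3,\quad\beta_4,
\]
whichever factorization is chosen. The three families $m_{ij}$, $m_{i3}m_{4j}$ and $m_{i4}m_{3j}$ use disjoint sets of groups. They are equal to $u_iv_j$ times $1$, $u_4v_3$ and $u_3v_4$.

Up to a sign change and one unused variable, $S'/J_k$ is $R[z_1,z_2]/\langle a_{ij}z_1-b_{ij}z_2\rangle$, where $a_{ij}$ and $b_{ij}$ are two of these families. The ratio $f=b_{ij}/a_{ij}$ does not depend on $i,j$. We claim that $z_1\mapsto f\tau$, $z_2\mapsto\tau$ identifies this quotient with $R[f\tau,\tau]$. Two monomials with the same image have the form $\mu z_1^{n+d}z_2^{n'}$ and $\mu'z_1^{n}z_2^{n'+d}$, with $d\ge0$ and $\mu\,b_{11}^d=\mu'a_{11}^d$ in $R$. If $d=0$, they are equal. If $d>0$, counting factors shows that $\mu$ has a factor from each group used by $a_{11}$. So some $a_{ij}$ divides $\mu$, and replacing $a_{ij}z_1$ by $b_{ij}z_2$ lowers $d$. This proves the claim. Thus $J_k$ is toric of dimension $7+1+1=9$.

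\smallskip
\emph{The isomorphism classes.} Exchanging rows $3,4$, columns $3,4$, and the variables $p_{12},p_{34}$ gives $X(J_1)\cong X(J_2)$. We compare $X(J_1)$ with $X(J_3)$. Both are covered by the charts $x_ipy_j\ne0$ and $zp\ne0$, where $p$ runs over the six variables $p_{12},\dots,p_{34}$. A chart of the first kind embeds in $\mathbb A^{12}$, so a tangent space of dimension greater than $12$ can occur only where $z\ne0$. The coordinate ring of a chart of the second kind is obtained by setting $z=p=1$ and keeping the monomials of equal degree in $x$ and in $y$.

For $J_1$, setting $z=1$ eliminates the four variables $m_{ij}=p_{34}m_{i3}m_{4j}$. This embeds the $8$-dimensional variety $V(J_1)\cap\{z=1\}$ as a closed subset of $K\times\mathbb A^2$, where $\mathbb A^2$ has coordinates $p_{12},p_{34}$ and
\[
K=\{x_1y_1+x_2y_2=0\}\times\{x_3y_3+x_4y_4=0\}.
\]
As $K\times\mathbb A^2$ is irreducible of dimension $8$, the two are equal. So the open set $z\neq 0$ of $X(J_1)$ is $Y\times\PP^1$, where $Y$ is the affine cone whose coordinate ring is generated by the functions $x_iy_j$ on $K$. At its vertex, $Y$ has a tangent space of dimension $16-2=14$. Away from the vertex, $Y$ is the quotient of an open subset of $K$ by a free action of $\CC^*$, and $K$ is smooth in codimension $2$. Therefore \emph{$X(J_1)$ has points with a $15$-dimensional tangent space, and near every such point its singular locus has dimension at most $3$.}

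The generators of $J_3$ do not involve $z$. The locus $Z\subset X(J_3)$ where all $x_iy_j$ vanish is thus the irreducible quadric $\{p_{13}p_{24}=p_{14}p_{23}\}\subset\PP^5$, of dimension $4$. The ring of a chart $zp\ne0$ is graded by the degree in $x$. Its degree zero part is the ring of $Z$ in that chart, and over this part it is generated in degree one. Hence, for $q\in Z$,
\[
\dim T_qX(J_3)=\dim T_qZ+d(q),
\]
where $d(q)$ is the dimension of the space of bilinear forms in $x,y$ modulo $J_3$, after the $p_{ij}$ are specialized to $q$.

At the point where $p_{12}$ is the only nonzero $p_{ij}$, the surviving relations are $g$, $x_3y_3+x_4y_4$ and the four products $m_{i4}m_{3j}$. The tangent space there has dimension $5+(16-6)=15$. At a general $q\in Z$, the linear relations leave only $x_1,x_3,y_2,y_4$ free. The relations $g$ and $x_3y_3+x_4y_4$ then hold automatically, and the last four generators become proportional. The tangent space has dimension $4+(4-1)=7>6$, so all points of $Z$ are singular. Therefore \emph{$X(J_3)$ has a point with a $15$-dimensional tangent space near which its singular locus has dimension at least $4$.}

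It follows that $X(J_1)\not\cong X(J_3)$. Neither is isomorphic to a subvariety of $\PP^3\times\PP^5\times\PP^3$, since tangent spaces there have dimension at most $11$.
\end{proof}

Theorem~\ref{fan} and Proposition~\ref{new} together prove Theorem~\ref{main}.

\begin{remark}
In \cite{BLMM} the special fibers are compared through their normalizations. This makes no difference, because all six varieties are normal. It suffices to check that their $\ZZ^3$-graded rings are normal.

For the prime cones we use \cite{OH98}: the toric ring of a connected graph, with loops allowed and counted as odd cycles, is normal if any two disjoint odd cycles are joined by an edge. This holds for bipartite graphs. It holds for our wheel because, of two disjoint cycles, one contains the hub.

For the $J_k$, note that the monomials of $R$ are exactly the $u^\alpha v^\beta$ with $|\alpha|=|\beta|$ on which the nine forms $\alpha_i,\beta_j,\delta$ are nonnegative. Indeed, $\alpha_1+\alpha_2=\delta+\beta_3+\beta_4$ and $\beta_1+\beta_2=\delta+\alpha_3+\alpha_4$ then allow a factorization. So a Laurent monomial $\mu\tau^n$ with $|\alpha|=|\beta|$ lies in $R[f\tau,\tau]$ exactly when the nine forms are nonnegative on $\mu f^{-d}$ for some integer $d\in[0,n]$. Each form takes the value $0$ or $\pm1$ on $f$. The real solutions $d$, if there are any, therefore form an interval with integer endpoints. Hence the semigroup of $R[f\tau,\tau]$ is saturated.
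\end{remark}

\end{document}
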